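\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\DD}{\mathrm D}
\newcommand{\LL}{\mathrm L}
\newcommand{\bz}{\bm z}
\newcommand{\bc}{\bm c}
\newcommand{\bq}{\bm q}
\newcommand{\hq}{\hat{\bm q}}
\newcommand{\bw}{\bm w}
\newcommand{\be}{\bm e}
\newcommand{\bxi}{\bm\xi}
\newcommand{\bk}{\bm\kappa}
\newcommand{\bM}{\bm M}
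\newcommand{\HH}{\mathscr H}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\sD}{\mathsf D}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sW}{\mathsf W}
\newcommand{\sM}{\mathsf M}
\newcommand{\pe}{\psi_{\mathrm{ext}}}
\newcommand{\Ee}{E_{\mathrm{ext}}}
\newcommand{\GD}{\Gamma_{\mathrm D}}
\newcommand{\GR}{\Gamma_{\mathrm R}}
\newcommand{\gR}{g_{\mathrm R}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{On the exact range of the maximum-entropy principle for\\
electro--energy--reaction--diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
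\maketitle

\begin{abstract}
The equilibria of electro--energy--reaction--diffusion systems maximize the
entropy at prescribed total energy and charge. Hopf, Kniely, and Mielke
constructed a unique regular equilibrium under a superlinear growth condition
on the dual entropy, which requires carriers of both signs and excludes bounded
concentrations. We remove this condition and determine exactly for which data
an equilibrium exists. We allow arbitrary linear conservation laws, bounded
external potentials, and space-dependent concave entropies. In particular, we
settle two conjectures of these authors on systems with charges of one sign.
For space-independent entropies of Legendre type, we show that our structural
hypothesis is necessary as well as sufficient. If it fails, there are a bounded
potential and admissible data for which charge condenses on a surface and no
maximizer exists.
\end{abstract}

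\section{Introduction}

Ions in an electrolyte and charge carriers in a strongly loaded semiconductor
device react, diffuse, drift in their own electric field, and exchange heat.
Electro--energy--reaction--diffusion systems (EERDS) model these effects in
agreement with the laws of thermodynamics, see \cite{AGH02,Mie11}. The unknown
$\bz=(\bc,u)$ lives on a bounded Lipschitz domain $\Om\subset\R^d$, $d\ge1$. It
consists of the concentrations of $I$ species with charge numbers $\bq\in\R^I$
and of the internal energy density. The evolution preserves the total charge and
the total energy $\cE$, which contains the field energy and is quadratic in
$\bc$. It increases the concave entropy $\cS(\bz)=\int_\Om S(\bz)\dd x$. The
expected final state therefore solves
\begin{equation}\label{eq:problem}
 \text{maximize }\cS(\bz)\quad\text{subject to}\quad
 \cE(\bz)=E_0,\qquad \int_\Om\bq\cdot\bc\dd x=Q_0 .
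\end{equation}

Hopf, Kniely, and Mielke \cite[Thms.~3.6, 3.9]{HKM26} solved \eqref{eq:problem}
when $-\DD S$ is a homeomorphism from $(0,\infty)^{I+1}$ onto
$\R^I\times(-\infty,0)$. For $E_0$ above the minimal electrostatic energy, they
obtain a unique positive and continuous equilibrium under two further
assumptions. The Legendre transform $H^*$ of $H=-S$ has to satisfy
\begin{equation}\label{eq:growth}
 H^*(-\mu\bq,-\eta)\ge c_*\frac{1+|\mu|^{r}}{\eta^{p}}
 \quad(\mu\in\R,\ \eta>0)\qquad\text{with } c_*,p>0,\ r>1+p,
\end{equation}
and the external potential has to obey an interpolation estimate that does not
follow from their standing assumptions on the data. Both conditions serve to
make a dual functional $\cK$ coercive.

Condition \eqref{eq:growth} fails if all charges have the same sign. It also
fails for size exclusion, for bounded concentrations, and for the Boltzmann
entropy with thermal part $\log u$. For charges of one sign, it is conjectured
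in \cite[Sec.~4.3, Rem.~2.7]{HKM26} that $\cK$ is still coercive and that the
energy threshold is strictly larger. The direct method of \cite{HKM26} gives an
integrable maximizer without \eqref{eq:growth}, but its regularity
\cite[Thm.~3.12]{HKM26} is conditional on the coercivity of $\cK$. We know of no
later work that lifts these restrictions.

In this article, we prove the following.
\begin{itemize}
\item Neither assumption is needed. A bounded equilibrium exists whenever the
prescribed values lie in the interior of the set of values that states can have
(Theorem~\ref{thm:main}). This holds for any family of linear conservation laws
that includes the charge, for any bounded external potential, and for entropies
that may depend on $x$ and need not be smooth or strictly concave.
\item For entropies of Legendre type, this condition on the data is also
necessary. The equilibrium is unique, and the admissible data are homeomorphic
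to the temperatures and electrochemical potentials
(Theorem~\ref{thm:unique}).
\item For charges of one sign, $\cK$ is coercive exactly when $Q_0>0$ and $E_0$
exceeds the conjectured threshold (Corollary~\ref{cor:orthant}). The strict
inequality between the thresholds is false in general, and we determine when it
holds (Proposition~\ref{prop:threshold}).
\item What replaces \eqref{eq:growth} is the requirement that the interior of
$\dom H^*$ be invariant under translations in the direction $(\bq,0)$. This is
automatic in the setting of \cite{HKM26}. It yields a maximizer also for
borderline data (Theorem~\ref{thm:direct}), and it cannot be weakened
(Theorem~\ref{thm:converse}).
\end{itemize}

Let us relate this to other work. Glitzky and H\"unlich \cite{GH05} construct
equilibria of a two-dimensional model from a given temperature and
electrochemical potential. Theorem~\ref{thm:unique} identifies the energies and
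charges reached by such a parametrization. Steady states of isothermal systems
with stoichiometric constraints appear in \cite{GGH96}, and states of prescribed
mass and energy for Streater's models in \cite{BDEK01}. The exponential decay
proved in \cite{Kni25} takes the equilibrium from \cite{HKM26}. For finitely
many linear constraints, the role of interior points and the appearance of
singular measures are classical, see \cite{BL91,BL93}. Condensation of trapped
bosons with Coulomb repulsion at fixed temperature is studied in \cite{BS26}.

We take two tools from \cite{HKM26}: the functional $\cK$, and the idea of
restoring the energy of a convex combination by adding heat. Our argument
differs in that it never estimates $H^*$ by a growth rate. Instead, we rewrite
$\cK$ around one state that satisfies the constraints, see \eqref{eq:gap}.
Coercivity can then be read off, in the spirit of Slater's condition. Infinite
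temperature is excluded by the infinite slope of $H^*$ at the boundary of its
domain. The potential is bounded by truncation inside $\cK$.

Section~\ref{se:setting} introduces the functionals and the admissible data.
The main results and examples are in Section~\ref{se:results}. They are proved
in Section~\ref{se:lagrange} by Lagrangian analysis and in
Section~\ref{se:direct} by direct arguments. Section~\ref{se:proofs2} contains
the proofs of the statements of Section~\ref{se:setting}. Standard facts of
convex analysis are used as in \cite{Roc70}.

\section{Electrostatics, entropy, and admissible data}\label{se:setting}

\paragraph{Electrostatic potential.}
Let $\partial\Om$ be the disjoint union of measurable sets $\GD$ and $\GR$. Let
$\varepsilon\in\LL^\infty(\Om)$ be uniformly positive, and let
$0\le\omega\in\LL^\infty(\GR)$. As in \cite{HKM26}, there are three cases.
\begin{enumerate}[(A),nosep]
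\item $\GD$ has positive surface measure, and
 $\HH:=\{\phi\in\mathrm H^1(\Om):\phi|_{\GD}=0\}$.
\item $\GD=\emptyset$, $\omega\equiv0$, and
 $\HH:=\{\phi\in\mathrm H^1(\Om):\int_\Om\phi\dd x=0\}$.
\item $\GD=\emptyset$, $\omega\not\equiv0$, and $\HH:=\mathrm H^1(\Om)$.
\end{enumerate}
For $\psi,\phi\in\mathrm H^1(\Om)$, we put
\[
 \BB(\psi,\phi):=\int_\Om\varepsilon\nabla\psi\cdot\nabla\phi\dd x
 +\int_{\GR}\omega\psi\phi\dd a,\qquad \cB(\psi):=\BB(\psi,\psi).
\]
On $\HH$, this is an equivalent scalar product. For $\phi\in\HH$ and $k>0$, let
$T_k\phi:=\max\{-k,\min\{\phi,k\}\}$ and $G_k\phi:=\phi-T_k\phi$. Let $m_k$ be
the mean value of $T_k\phi$ in case (B), and $m_k:=0$ otherwise. Then
$\phi^k:=T_k\phi-m_k$ lies in $\HH\cap\LL^\infty(\Om)$, and
\begin{equation}\label{eq:trunc}
 |\Om|\,|m_k|\le\|G_k\phi\|_{\LL^1},\qquad
 \cB(\phi^k)+\cB(G_k\phi)\le\cB(\phi),\qquad
 \phi^k\to\phi\text{ in }\HH\ \text{ as }k\to\infty.
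\end{equation}
A density $\rho\in\LL^1(\Om)$ has \emph{finite energy} if some
$\psi_\rho\in\HH$ satisfies $\BB(\psi_\rho,\phi)=\int_\Om\rho\phi\dd x$ for all
$\phi\in\HH\cap\LL^\infty(\Om)$. By \eqref{eq:trunc}, $\psi_\rho$ is unique. The
two parts of the next lemma are versions of results of Brezis and Browder
\cite{BB78} and of Stampacchia.

\begin{lemma}[Pairing and boundedness]\label{lem:tools}
Let $\phi\in\HH$.
\begin{enumerate}[\rm(i),nosep]
\item If $\rho$ has finite energy and $(\rho\phi)_+$ or $(\rho\phi)_-$ is
integrable, then $\rho\phi\in\LL^1(\Om)$ and
$\int_\Om\rho\phi\dd x=\BB(\psi_\rho,\phi)$.
\item If $\|\nabla G_k\phi\|_{\LL^2}^2\le C\|G_k\phi\|_{\mathrm W^{1,1}}$ for
all $k>0$, then $\phi\in\LL^\infty(\Om)$.
\end{enumerate}
\end{lemma}

\paragraph{Conserved quantities.}
We fix $\pe\in\LL^\infty(\Om)$, a constant $\Ee\in\R$, and a matrix
$\PP\in\R^{N\times I}$ of rank $N\ge1$ such that $\bq=\PP^\top\be$ for some
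$\be\in\R^N$. For $\bz=(\bc,u)$, we write $\rho_{\bz}:=\bq\cdot\bc$ and
$\psi_{\bz}:=\psi_{\rho_{\bz}}$, and we define
\begin{equation}\label{eq:EM}
 \cE(\bz):=\int_\Om(u+\pe\rho_{\bz})\dd x+\tfrac12\cB(\psi_{\bz})+\Ee,\qquad
 \cM(\bz):=\int_\Om\PP\bc\dd x .
\end{equation}
Thus $\be\cdot\cM$ is the total charge. The other components of $\cM$ describe
further stoichiometric conservation laws. The total potential is
$\psi_{\bz}+\pe$.

In \cite{HKM26}, one has $\PP=\bq^\top$, and $\pe\in\HH$ is the \emph{doping
potential} given by
\begin{equation}\label{eq:doping}
 \BB(\pe,\phi)=\int_\Om D\phi\dd x+\int_{\GR}\gR\phi\dd a\quad(\phi\in\HH),
 \qquad \Ee=\tfrac12\cB(\pe).
\end{equation}
Here $D\in\LL^{p_\Om}(\Om)$ and $\gR\in\LL^{p_{\mathrm R}}(\GR)$ with
$p_\Om>\max\{1,d/2\}$ and $p_{\mathrm R}>\max\{1,d-1\}$. This potential is
bounded (see \cite[Chap.~4]{Tro10}), and
$\cE(\bz)=\int_\Om u\dd x+\frac12\cB(\psi_{\bz}+\pe)$. In case (B), the total
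potential solves the Neumann problem precisely if the sum of all charges
vanishes, but our main theorems do not need this. Formula \eqref{eq:EM} also
accommodates potentials $\pe$ generated by bounded inhomogeneous Dirichlet data.

\paragraph{Entropy.}
Let $H=-S:\Om\times\R^{I+1}\to\R\cup\{\infty\}$, and let $H^*(x,\cdot)$ be the
Legendre transform of $H(x,\cdot)$. We often omit the argument $x$. We set
\[
 \hq:=(\bq,0),\qquad \sW:=\{(\PP^\top\bk,\eta):\bk\in\R^N,\ \eta\in\R\},
\]
so that $\hq\in\sW$. The following two hypotheses are assumed throughout.
\begin{enumerate}[(S1)]
\item Each $H(x,\cdot)$ is convex and lower semicontinuous, and
$\sD(x):=\intr\dom H(x,\cdot)$ is non-empty. Each $H(\cdot,\bz)$ is measurable.
\item The set $\sY:=\intr\dom H^*(x,\cdot)$ does not depend on $x$, is contained
in $\R^I\times(-\infty,0)$, and meets $\sW$. For each $\bxi\in\sY$, the function
$H^*(\cdot,\bxi)$ is bounded.
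\end{enumerate}
We call $H$ \emph{homogeneous} if it does not depend on $x$. We will use three
consequences of (S1) and (S2).
\begin{enumerate}[(F1)]
\item We have $H(x,\bz)=\sup_{\bxi\in\sY}(\bxi\cdot\bz-H^*(x,\bxi))$. Hence $H$
is non-increasing in $u$, is bounded below by an affine function of $\bz$, and
satisfies $H(x,\bz+\bw)\le H(x,\bz)+\sup_{\bxi\in\sY}\bxi\cdot\bw$. This
supremum formula and the one defining $H^*$ may be restricted to rational
points, so $H$ and $H^*$ are jointly measurable.
\item By convexity, $H^*(x,\cdot)$ and its subgradients are bounded on compact
subsets of $\sY$, uniformly in $x$.
\item There is a bounded measurable $\bar\bz$ with $\bar\bz(x)\in\sD(x)$ such
that $H(\cdot,\bar\bz)$ is bounded. In particular,
$H^*(x,\bxi)\ge-C(1+|\bxi|)$.
\end{enumerate}
To see (F3), fix $\bxi\in\sY$. By (F2), all $\bz\in\partial H^*(x,\bxi)$ satisfy
$|\bz|+|H(x,\bz)|<C$ with $C$ independent of $x$. Since $H(x,\cdot)$ is
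continuous along segments in its domain, the same inequality holds on a
non-empty open subset of $\sD(x)$. Let $\bar\bz(x)$ be the first point of
$\sD(x)$ with this property in an enumeration of $\mathbb Q^{I+1}$.

\paragraph{Admissible data.}
A \emph{state} is a function $\bz\in\LL^1(\Om)^{I+1}$ such that
$\bz(x)\in\overline{\sD(x)}$ a.e.\ and $\rho_{\bz}$ has finite energy. The
states form a convex set $\ZZ$, on which
$\cS(\bz):=-\int_\Om H(x,\bz)\dd x\in[-\infty,\infty)$ is defined. A state is
\emph{non-degenerate} if $\bz(x)\in\sD(x)$ on a set of positive measure. It is
\emph{regular} if $\bz(x)\in\sD(x)$ a.e.\ and both $\bz$ and $H(\cdot,\bz)$ are
bounded. For a non-degenerate state, there are $\delta>0$ and a set $A$ with
\begin{equation}\label{eq:inner}
 |A|>0\qquad\text{and}\qquad
 H(x,\bz(x)+\bw)\le1/\delta\quad\text{for all }x\in A,\ |\bw|\le\delta .
\end{equation}
For $\bz_0,\bz_1\in\ZZ$ and $t\in[0,1]$, we consider the state
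\begin{equation}\label{eq:path}
 \bz_t:=(1-t)\bz_0+t\bz_1+
 \Big(0,\frac{t(1-t)}{2|\Om|}\,\cB(\psi_{\bz_0}-\psi_{\bz_1})\Big).
\end{equation}
Both $\cE(\bz_t)$ and $\cM(\bz_t)$ are affine in $t$. By (F1), we have
$\cS(\bz_t)\ge(1-t)\cS(\bz_0)+t\cS(\bz_1)$ for $0<t<1$, and $\bz_t$ is regular
if $\bz_0$ and $\bz_1$ are. Thus the range $\cR:=(\cE,\cM)(\ZZ)\subset\R^{1+N}$
is convex, and it is stable under increasing the energy. With
\[
 \sM:=\intr\cM(\ZZ),\qquad
 \mathrm V(\bM):=\inf\{\cE(\bz):\bz\in\ZZ,\ \cM(\bz)=\bM\}\in[-\infty,\infty],
\]
its interior is given by \cite[Lem.~7.3]{Roc70} as
\[
 \cA:=\intr\cR=\{(E_0,\bM_0):\bM_0\in\sM,\ E_0>\mathrm V(\bM_0)\}.
\]
We call the data in $\cA$ \emph{admissible}. They depend on the entropy only
through the sets $\sD(x)$. For homogeneous $H$, taking mean values gives
$\sM=\{|\Om|\PP\bc:(\bc,u)\in\sD\}$. Given $(E_0,\bM_0)$, we write
\[
 \ZZ_0:=\{\bz\in\ZZ:\cE(\bz)=E_0,\ \cM(\bz)=\bM_0\}.
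\]

\begin{proposition}[Admissible data]\label{prop:adm}
The following are equivalent: $(E_0,\bM_0)$ is admissible; $\ZZ_0$ contains a
non-degenerate state; $\ZZ_0$ contains a regular state.
\end{proposition}

\paragraph{Minimal electrostatic energy.}
For the doping potential \eqref{eq:doping}, let $\mathrm V_\pm(Q_0)$ be the
infimum of $\frac12\cB(\psi_\rho+\pe)$ over all $\rho$ of finite energy with
$\int_\Om\rho\dd x=Q_0$. Let $\mathrm V_\ge(Q_0)$ be the infimum over those with
$\rho\ge0$. The next result decides the conjecture $\mathrm V_\ge>\mathrm V_\pm$
of \cite[Rem.~2.7]{HKM26}. We put
$Q_{\rm tot}:=Q_0+\int_\Om D\dd x+\int_{\GR}\gR\dd a$. We further put
$k_*:=Q_{\rm tot}/\int_{\GR}\omega\dd a$ in case (C), and $k_*:=0$ otherwise.

\begin{proposition}[Threshold for positive charges]\label{prop:threshold}
Let $\GD$ be closed and $Q_0>0$. In case {\rm(B)}, assume $Q_{\rm tot}=0$. Then
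$\mathrm V_\pm(Q_0)=\frac12k_*^2\int_{\GR}\omega\dd a$. We have
$\mathrm V_\ge(Q_0)=\mathrm V_\pm(Q_0)$ if and only if $D\le0$ a.e.\ in $\Om$,
$\gR\le k_*\omega$ a.e.\ on $\GR$, and, in case {\rm(A)}, $Q_{\rm tot}\ge0$.
\end{proposition}

The formula for $\mathrm V_\pm$ agrees with \cite[Prop.~2.5]{HKM26}. The
conjectured inequality holds, for instance, if $D>0$ on a set of positive
measure. It fails in cases (A) and (C) if $D$ and $\gR$ vanish.

\section{Main results}\label{se:results}

\subsection{Equilibria via Lagrange multipliers}

For $\pi=(\eta,\bk,\lambda)\in\R\times\R^N\times\HH$, we define
\[
 \bxi_\pi:=-(\PP^\top\bk,\eta)-(\lambda+\eta\pe)\hq .
\]
This function is linear in $\pi$ and takes its values in $\sW$. For $\eta>0$,
the dual functional is
\begin{equation}\label{eq:K}
 \cK(\pi):=\int_\Om H^*(x,\bxi_\pi)\dd x+\eta(E_0-\Ee)+\bk\cdot\bM_0
 +\frac1{2\eta}\cB(\lambda)\in\R\cup\{\infty\}.
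\end{equation}
It is convex. In the setting \eqref{eq:doping}, it is the functional of
\cite[Sec.~4.2]{HKM26}, whose third variable is our $\lambda+\eta\pe$.

\begin{definition}[Critical points and maximizers]
A state $\bz^*\in\ZZ_0$ is a \emph{critical point} with multipliers
$(\eta,\bk)\in\R^{1+N}$ if
\begin{equation}\label{eq:crit}
 \bxi^*:=-(\PP^\top\bk,\eta)-\eta(\psi_{\bz^*}+\pe)\hq
 \in\partial H(x,\bz^*)\quad\text{a.e.\ in }\Om .
\end{equation}
A \emph{maximizer} is a state of finite entropy that maximizes $\cS$ on $\ZZ_0$.
A \emph{local maximizer} does so on a neighborhood in $\ZZ_0$ for the norm
$\|\bz\|_{\LL^1}+\|\psi_{\bz}\|_{\mathrm H^1}$. For a bounded state, a
neighborhood for the $\LL^\infty$ norm is also allowed.
\end{definition}

For smooth $S$, condition \eqref{eq:crit} reads
$\DD\cS=\eta\DD\cE+\bk\cdot\DD\cM$, and $1/\eta$ is the constant temperature.
The right-hand side of the next identity is the relative entropy used in
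\cite{Kni25}.

\begin{proposition}[Critical points are maximizers]\label{prop:critmax}
Every critical point $\bz^*$ has $\eta\ge0$ and is a maximizer. For all
$\bz\in\ZZ$ of finite entropy,
\begin{multline}\label{eq:relent}
 \cS(\bz^*)-\cS(\bz)+\eta(\cE(\bz)-E_0)+\bk\cdot(\cM(\bz)-\bM_0)\\
 =\int_\Om\big(H(\bz)-H(\bz^*)-\bxi^*\cdot(\bz-\bz^*)\big)\dd x
 +\frac\eta2\cB(\psi_{\bz}-\psi_{\bz^*}).
\end{multline}
\end{proposition}

The further hypotheses are the following; each result says which are used.
\begin{enumerate}[(S1),start=3]
\item $\sY+\R\hq=\sY$.
\item $\partial H^*(x,\bxi)=\emptyset$ for all $x$ and all
$\bxi\in\sW\setminus\sY$.
\item Each $H(x,\cdot)$ is differentiable on $\sD(x)$, and
$\DD H(x,\cdot):\sD(x)\to\sY$ is bijective.
\end{enumerate}
If $\sY=\R^I\times(-\infty,0)$, as in \cite{HKM26}, then (S3) is trivial. In
that case (S4) only excludes infinite temperature: it says that no function
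$S(x,\bc,u)-\bk\cdot\PP\bc$ attains its supremum. This is true, for example, if
$S$ is strictly increasing in $u$ wherever it is finite. Both (S4) and (S5) hold
if each $H(x,\cdot)$ is of \emph{Legendre type}, that is, differentiable and
strictly convex on $\sD(x)$ with $|\DD H|\to\infty$ at $\partial\sD(x)$; see
\cite[Thms.~26.1, 26.5]{Roc70}.

By (S2), the open convex set
\[
 \Pi:=\{(\eta,\bk):-(\PP^\top\bk,\eta)\in\sY\}\subset(0,\infty)\times\R^N
\]
is non-empty. Under (S3), $\bxi_\pi$ takes its values in $\sY$ if
$(\eta,\bk)\in\Pi$, and in $\sW\setminus\sY$ otherwise. If $(\eta,\bk)\in\Pi$
and $\lambda$ is bounded, these values lie in a compact subset of $\sY$.

\begin{theorem}[Existence of equilibria]\label{thm:main}
Assume {\rm(S1)--(S4)}. For $(E_0,\bM_0)\in\R^{1+N}$, the following are
equivalent.
\begin{enumerate}[\rm(a),nosep]
\item $\bM_0\in\sM$ and $E_0>\mathrm V(\bM_0)$.
\item $\ZZ_0$ contains a non-degenerate state.
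\item There are $c_1,C_1>0$ such that, on $(0,\infty)\times\R^N\times\HH$,
\begin{equation}\label{eq:coercive}
 \cK(\eta,\bk,\lambda)\ge c_1\big(\eta+|\bk|+\|\lambda\|_{\mathrm H^1}\big)-C_1 .
\end{equation}
\end{enumerate}
If they hold, there is a critical point with multipliers $(\eta,\bk)\in\Pi$.
Critical points, local maximizers, and maximizers then coincide. All of them are
bounded, have the same bounded potential, and satisfy \eqref{eq:crit} with these
multipliers.
\end{theorem}

Continuity up to the boundary is a question about the linear Poisson problem.
It is governed by the following property, cf.\ Remark~\ref{rem:cont}.
\begin{enumerate}[(R)]
\item $\pe\in\mathrm C(\overline\Om)$, and
$\psi_\rho\in\mathrm C(\overline\Om)$ for all $\rho\in\LL^\infty(\Om)$.
\end{enumerate}

\begin{theorem}[Exact range, uniqueness, and regularity]\label{thm:unique}
Assume {\rm(S1)--(S5)}. A critical point exists if and only if $(E_0,\bM_0)$ is
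admissible. It is then unique and equals $\bz^*=\DD H^*(x,\bxi^*)$. The map
$(E_0,\bM_0)\mapsto(\eta,\bk)$ is a homeomorphism from $\cA$ onto $\Pi$. If $H$
is homogeneous, then $\bz^*$ takes its values in a compact subset of $\sD$, and
under {\rm(R)} it is continuous on $\overline\Om$.
\end{theorem}

We now specialize to the setting of \cite{HKM26}.

\begin{corollary}[Charge as the only conserved quantity]\label{cor:orthant}
Let $S\in\mathrm C^1((0,\infty)^{I+1})$ be concave, and let $-\DD S$ be a
homeomorphism onto $\R^I\times(-\infty,0)$. Let $H$ be the lower semicontinuous
extension of $-S$, and assume that no function $H(\bc,u)+\kappa\,\bq\cdot\bc$,
$\kappa\in\R$, attains its infimum. Let $\PP=\bq^\top\ne0$, and let $\pe$ be
given by \eqref{eq:doping}. Then a critical point exists if and only if
\begin{enumerate}[\rm(i),nosep]
\item $E_0>\mathrm V_\pm(Q_0)$, in the case $\min_iq_i<0<\max_iq_i$;
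\item $Q_0>0$ and $E_0>\mathrm V_\ge(Q_0)$, in the case $\min_iq_i\ge0$.
\end{enumerate}
It is the unique maximizer, is bounded and uniformly positive, and is continuous
under {\rm(R)}. Estimate \eqref{eq:coercive} holds for exactly the same data.

If $H^*(-\mu\bq,-\eta)\ge c_*\eta^{-p}$ for all $\mu\in\R$ and $\eta>0$, with
$c_*,p>0$, then the assumption on the infimum holds automatically. The term
$\eta^{-p}$ may then be added inside the bracket in \eqref{eq:coercive}.
\end{corollary}

Part (i) contains \cite[Thms.~3.6, 3.9]{HKM26}. Part (ii) proves the coercivity
conjectured in \cite[Sec.~4.3]{HKM26} for $Q_0>0$, and shows that it fails at
the endpoint $Q_0=0$ allowed there.

The assumption on the infimum is necessary in case (i). Indeed, a minimum point
$(\bc_1,u_1)$ would make all constant states $(\bc_1,u)$ with $u\ge u_1$
critical points with $\eta=0$. They lie on $\partial\sD$, although their data
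are admissible for large $u$.

\begin{remark}[Continuity]\label{rem:cont}
The continuity statements of \cite{HKM26} also rest on (R), which is their
Lemma~2.3. It holds for $\GD=\emptyset$ and \eqref{eq:doping}, see
\cite[Chap.~4]{Tro10}. We list it separately because measurability of $\GD$ does
not imply it.

To see this, let $\Om$ be the unit ball in dimension $d\ge2$, with
$\varepsilon=1$ and $\omega=0$. Since points have zero capacity, there is a
dense open set $\GD\subset\partial\Om$ for which some $\phi\in\HH$, $\phi\ge0$,
has non-zero trace. If the potential of $\rho=1$ were continuous, it would
vanish on all of $\partial\Om$ and equal $(1-|x|^2)/(2d)$. Testing with $\phi$
would give $\int_{\partial\Om}\phi\dd a=0$, a contradiction.
\end{remark}

\subsection{Borderline data and optimality of the hypotheses}

Data outside $\cA$ admit only degenerate states. Nevertheless, the maximization
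problem is solvable whenever it is meaningful. The next result extends the
existence part of \cite[Thm.~3.11]{HKM26} to our setting.

\begin{theorem}[Maximizers for all feasible data]\label{thm:direct}
Assume {\rm(S1)--(S3)}. If $\ZZ_0$ contains a state of finite entropy, then a
maximizer exists.
\end{theorem}

\begin{theorem}[Necessity of (S3)]\label{thm:converse}
Let $H$ be homogeneous and satisfy {\rm(S1), (S2)}, and {\rm(S5)}, but not
{\rm(S3)}. Then, for every choice of $\Om$, $\varepsilon$, $\GD$, and $\omega$,
there are $\pe\in\LL^\infty(\Om)$ and admissible data for which neither a
maximizer nor a critical point exists.
\end{theorem}

These results give a complete answer for homogeneous $H$ of Legendre type with
positive temperature $1/\DD_uS$. \emph{An equilibrium exists for all bounded
external potentials and all admissible data if and only if $\sY$ meets $\sW$
and $\sY+\R\hq=\sY$.} The first condition is necessary by \eqref{eq:crit}. We do
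not claim that (S3) is necessary for a single fixed potential.

\subsection{Examples}

The entropies in the first three examples satisfy (S1)--(S5) for all $\bq$ and
$\PP$, so that Theorem~\ref{thm:unique} applies. None of them satisfies
\eqref{eq:growth}.

\begin{example}[Constant heat capacity]
For $S=\log u-\sum_ic_i(\log c_i-1)$, we have
$H^*(\bm y,v)=-1-\log(-v)+\sum_i\mathrm e^{y_i}$. Here
Corollary~\ref{cor:orthant} applies.
\end{example}

\begin{example}[Size exclusion, cf.\ {\cite[Sec.~3.3]{HKM26}}]
Let $w(u)=u^\alpha/\alpha$ with $0<\alpha<1$, let $\beta\ge0$, and put
$c_0=w(u)-\sum_{i=1}^Ic_i$. On $\sD=\{u>0,\ c_0,\dots,c_I>0\}$, consider
\[
 H=-\beta w(u)+\sum_{i=0}^Ic_i\log\frac{c_i}{w(u)},\qquad
 H^*(\bm y,v)=\frac{1-\alpha}\alpha\,
 \frac{\big(\beta+\log(1+\sum_i\mathrm e^{y_i})\big)^{1/(1-\alpha)}}
 {(-v)^{\alpha/(1-\alpha)}} .
\]
The threshold $\mathrm V(\bM_0)$ is the infimum of the electrostatic energy plus
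$\int_\Om(\alpha\sum_{i=1}^Ic_i)^{1/\alpha}\dd x$ over all $\bc\ge0$ with
$\int_\Om\PP\bc\dd x=\bM_0$.
\end{example}

\begin{example}[Bounded concentrations in a heterostructure]
Let $\varsigma_i:\Om\to(0,\infty)$ be bounded and measurable, and let
\[
 H=-\log u+\sum_i\Big(c_i\log\frac{c_i}{\varsigma_i}
 +(\varsigma_i-c_i)\log\Big(1-\frac{c_i}{\varsigma_i}\Big)\Big).
\]
Then $H^*=-1-\log(-v)+\sum_i\varsigma_i\log(1+\mathrm e^{y_i})$. For
$\PP=\bq^\top$, an equilibrium exists exactly if
\[
 \sum_{q_i<0}q_i\int_\Om\varsigma_i\dd x<Q_0<
 \sum_{q_i>0}q_i\int_\Om\varsigma_i\dd x\qquad\text{and}\qquad E_0>\mathrm V(Q_0).
\]
\end{example}

\begin{example}[Failure of (S3)]
Let $I=1$ and $q_1=1$. The Bose--Einstein entropy
$S=\log u+(1+c)\log(1+c)-c\log c$ has $\sY=(-\infty,0)^2$, so
Theorem~\ref{thm:converse} applies.

For $S=\log u-1/c$, existence fails even with $\pe=0$ and $\Ee=0$. Take
$\Om=(-1,1)$, $\varepsilon=1$, and $\GD=\partial\Om$. By
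Proposition~\ref{prop:threshold}, all $E_0,Q_0>0$ are admissible. A critical
point satisfies $u=1/\eta\le E_0/2$ and $-\psi''=c=(\kappa+\eta\psi)^{-1/2}$
with $\kappa\ge0$. Hence $\frac12(\psi')^2+\frac2\eta\sqrt{\kappa+\eta\psi}$ is
constant. It follows that $|\psi'(\pm1)|=Q_0/2$, that $\max\psi\le Q_0/2$, and
that
\[
 Q_0^2/8\le2\sqrt{\max\psi/\eta}\le\sqrt{Q_0E_0}.
\]
So there is no critical point if $Q_0^3>64E_0$.
\end{example}

\section{Lagrangian analysis}\label{se:lagrange}

By shifting $E_0$, we may assume $\Ee=0$ in this section and the next.

\subsection{Global optimality of critical points}

\begin{proof}[Proof of Proposition~\ref{prop:critmax}]
Since $\bxi^*\in\dom H^*\subset\overline\sY$, we have $\eta\ge0$. Let
$\bz\in\ZZ$ have finite entropy. By \eqref{eq:crit},
\[
 \bxi^*\cdot(\bz-\bz^*)\le H(\bz)-H(\bz^*),
\]
and by (F1) the right-hand side is bounded above by an integrable function.
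Apart from $-\eta\psi_{\bz^*}(\rho_{\bz}-\rho_{\bz^*})$, all terms on the left
are integrable. By Lemma~\ref{lem:tools}(i), this term is integrable too, with
integral $-\eta\BB(\psi_{\bz^*},\psi_{\bz}-\psi_{\bz^*})$. Therefore
\[
 \int_\Om\bxi^*\cdot(\bz-\bz^*)\dd x=-\bk\cdot(\cM(\bz)-\bM_0)
 -\eta\Big(\cE(\bz)-E_0-\tfrac12\cB(\psi_{\bz}-\psi_{\bz^*})\Big).
\]
The choice $\bz=\bar\bz$ shows that $H(\bz^*)$ is integrable, and
\eqref{eq:relent} follows. Its right-hand side is non-negative, so $\bz^*$ is a
maximizer.
\end{proof}

\subsection{Coercivity of \texorpdfstring{$\cK$}{K}}

Let $\bz\in\ZZ_0$ and $\pi=(\eta,\bk,\lambda)$ with $\eta>0$. Suppose that $\bz$
or $\lambda$ is bounded. Then
\[
 -\int_\Om\bxi_\pi\cdot\bz\dd x=\bk\cdot\bM_0+\BB(\psi_{\bz},\lambda)
 +\eta\big(E_0-\tfrac12\cB(\psi_{\bz})\big).
\]
Completing the square, we obtain the basic identity
\begin{equation}\label{eq:gap}
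 \cK(\pi)=\int_\Om\big(H^*(\bxi_\pi)-\bxi_\pi\cdot\bz\big)\dd x
 +\frac1{2\eta}\cB(\lambda-\eta\psi_{\bz}).
\end{equation}

\begin{lemma}[Coercivity]\label{lem:coercive}
For admissible data, \eqref{eq:coercive} holds.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:adm}, there is a regular $\bz\in\ZZ_0$. Choose $A$ and
$\delta$ as in \eqref{eq:inner}. For all $\bxi$, the definition of $H^*$ gives
\[
 H^*(\bxi)-\bxi\cdot\bz\ge\delta|\bxi|-1/\delta\ \text{ on }A,\qquad
 H^*(\bxi)-\bxi\cdot\bz\ge-H(\bz)\ge-C\ \text{ on }\Om\setminus A.
\]
By \eqref{eq:gap}, there is a constant $C_0$ such that
\[
 K:=\cK(\pi)+C_0\ge\delta\int_A|\bxi_\pi|\dd x
 +\frac1{2\eta}\cB(\lambda-\eta\psi_{\bz}).
\]
The last component of $\bxi_\pi$ is $-\eta$, so $\eta\le CK$. Hence
$\cB(\lambda-\eta\psi_{\bz})\le2\eta K\le CK^2$, which gives
$\|\lambda\|_{\mathrm H^1}\le CK$. Finally,
\[
 |A|\,|\PP^\top\bk|\le\int_A|\bxi_\pi|\dd x+C(\|\lambda\|_{\LL^1}+\eta)\le CK,
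\]
and $\PP^\top$ is injective.
\end{proof}

\subsection{Minimizers of \texorpdfstring{$\cK$}{K}}

\begin{lemma}[Existence of a minimizer]\label{lem:min}
Assume {\rm(S3), (S4)}, and \eqref{eq:coercive}. Then $\cK$ attains its infimum
at a point of $\Pi\times\HH$.
\end{lemma}

\begin{proof}
Fix $\pi_0=(\eta_0,\bk_0,0)$ with $(\eta_0,\bk_0)\in\Pi$. By (F2),
$\cK(\pi_0)<\infty$, so $m:=\inf_{\eta>0}\cK$ is finite. We extend $\cK$ to
$\eta\ge0$ by writing its last term as
$\sup_{\phi\in\HH}(\BB(\lambda,\phi)-\frac\eta2\cB(\phi))$. This term is convex
and weakly lower semicontinuous. The integral in \eqref{eq:K} is sequentially
weakly lower semicontinuous by the compact embedding $\HH\subset\LL^2(\Om)$,
(F3), and Fatou's lemma. A minimizing sequence is bounded, so it has a weak
limit point $\pi=(\eta,\bk,\lambda)$ with $\eta\ge0$ and $\cK(\pi)\le m$.

Suppose that $(\eta,\bk)\notin\Pi$. Then
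$\bxi_\pi(x)\in\sW\setminus\sY$. For a.e.\ $x$, the function $H^*(x,\cdot)$ is
finite at this point but, by (S4), has no subgradient there. At such a point, a
convex function has directional derivative $-\infty$ towards every interior
point of its domain \cite[Thm.~23.3]{Roc70}. With $\pi_t:=\pi+t(\pi_0-\pi)$,
the quotients
\[
 t^{-1}\big(H^*(\bxi_{\pi_t})-H^*(\bxi_\pi)\big)
\]
therefore decrease to $-\infty$ a.e.\ as $t\downarrow0$. They are integrable for
$t=1$, so their integrals tend to $-\infty$. The remaining terms of $\cK$ are
convex and finite at $\pi$ and $\pi_0$, so their difference quotients are
bounded above. Thus $\cK(\pi_t)<\cK(\pi)\le m$ for small $t>0$. This is
impossible because the first component of $\pi_t$ is positive.
\end{proof}

\begin{proposition}[From minimizers to critical points]\label{prop:crit}
Assume {\rm(S3)}, and let $\pi=(\eta,\bk,\lambda)$ minimize $\cK$ on
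$\Pi\times\HH$. Then $\lambda$ is bounded, and there is a bounded critical point
$\bz^*\in\ZZ_0$ with multipliers $(\eta,\bk)$ and $\psi_{\bz^*}=\lambda/\eta$.
\end{proposition}

\begin{proof}
Step 1: \emph{Boundedness.} The function
$h(x,s):=H^*(x,\bxi_{(\eta,\bk,0)}(x)-s\hq)$ is finite and convex in $s\in\R$.
By (F2), its slopes at $s=0$ are bounded uniformly in $x$. Convexity thus gives
\[
 h(x,T_k\lambda)\le h(x,\lambda)+C|G_k\lambda| .
\]
We compare $\pi$ with $\pi^k:=(\eta,\bk+m_k\be,\lambda^k)$, where
$\lambda^k=T_k\lambda-m_k$. By (S3), $\pi^k\in\Pi\times\HH$. Since
$\PP^\top\be=\bq$, we have $H^*(\bxi_{\pi^k})=h(\cdot,T_k\lambda)$. Using
\eqref{eq:trunc}, we find
\[
 0\le\cK(\pi^k)-\cK(\pi)\le C\|G_k\lambda\|_{\LL^1}+|m_k|\,|\be\cdot\bM_0|
 -\frac1{2\eta}\cB(G_k\lambda).
\]
Hence $\|\nabla G_k\lambda\|_{\LL^2}^2\le C\|G_k\lambda\|_{\LL^1}$ for all $k$,
and Lemma~\ref{lem:tools}(ii) shows that $\lambda$ is bounded. In particular,
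$\bxi_\pi$ takes its values in a compact subset of $\sY$.

Step 2: \emph{Construction of $\bz^*$.} For $\bm\zeta\in\LL^1(\Om)^{I+1}$, let
\[
 P(\bm\zeta):=\int_\Om(H^*)'(x,\bxi_\pi;\bm\zeta)\dd x,
\]
where the integrand is the directional derivative. By (F2), $P$ is sublinear and
$|P(\bm\zeta)|\le C\|\bm\zeta\|_{\LL^1}$. Put $\psi:=\lambda/\eta$, and let
$\dot\pi=(\dot\eta,\dot\bk,\dot\lambda)$ be any direction with
$\dot\lambda\in\HH\cap\LL^\infty(\Om)$. Minimality and dominated convergence
give
\[
 0\le P(\bxi_{\dot\pi})+\ell(\dot\pi),\qquad
 \ell(\dot\pi):=\dot\eta\big(E_0-\tfrac12\cB(\psi)\big)+\dot\bk\cdot\bM_0
 +\BB(\psi,\dot\lambda).
\]
If $\bxi_{\dot\pi}=0$, applying this to $\pm\dot\pi$ gives $\ell(\dot\pi)=0$.
Thus $\bxi_{\dot\pi}\mapsto-\ell(\dot\pi)$ is a well-defined linear functional
dominated by $P$. By the Hahn--Banach theorem, there is
$\bz^*\in\LL^\infty(\Om)^{I+1}$ with
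\[
 \int_\Om\bz^*\cdot\bm\zeta\dd x\le P(\bm\zeta)\ \text{ for all }\bm\zeta,\qquad
 -\int_\Om\bz^*\cdot\bxi_{\dot\pi}\dd x=\ell(\dot\pi)\ \text{ for all }\dot\pi .
\]
In the inequality, we take $\bm\zeta=\bw\mathbf 1_A$ with rational $\bw$ and
measurable $A$. This yields $\bz^*\in\partial H^*(x,\bxi_\pi)$ a.e., that is,
$\bxi_\pi\in\partial H(x,\bz^*)$. In the equation, we vary $\dot\lambda$,
$\dot\bk$, and $\dot\eta$ separately. This yields $\psi_{\bz^*}=\psi$,
$\cM(\bz^*)=\bM_0$, and $\cE(\bz^*)=E_0$. Hence $\bz^*\in\ZZ_0$, and
\eqref{eq:crit} holds with $\bxi^*=\bxi_\pi$.
\end{proof}

\subsection{Existence and uniqueness of equilibria}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:adm} gives (a)$\Leftrightarrow$(b), and
Lemma~\ref{lem:coercive} gives (a)$\Rightarrow$(c). If (c) holds,
Lemma~\ref{lem:min} and Proposition~\ref{prop:crit} provide a bounded critical
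point $\bz^*$ with bounded potential and $(\eta,\bk)\in\Pi$. Property (c)
persists under small changes of $(E_0,\bM_0)$. So a neighborhood of these data
lies in $\cR$, which is (a).

Every critical point is a maximizer by Proposition~\ref{prop:critmax}. If $\bz$
is a maximizer, the right-hand side of \eqref{eq:relent} vanishes. As $\eta>0$,
this means $\psi_{\bz}=\psi_{\bz^*}$ and $\bz\in\partial H^*(x,\bxi^*)$ a.e.
Thus $\bz$ is critical with the same multipliers, and it is bounded by (F2).

Finally, let $\bz_0\in\ZZ_0$ satisfy $-\infty<\cS(\bz_0)<\cS(\bz^*)$. The path
\eqref{eq:path} with $\bz_1=\bz^*$ stays in $\ZZ_0$, and $\cS(\bz_t)>\cS(\bz_0)$
for $t>0$. As $t\downarrow0$, it converges to $\bz_0$ in $\LL^1$, its potentials
converge in $\HH$, and the convergence is uniform if $\bz_0$ is bounded. Hence
$\bz_0$ is not a local maximizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
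Step 1: \emph{Necessity, uniqueness, and regularity.} Let $\bxi\in\sY$. By (S5),
the convex set $\partial H^*(x,\bxi)$ contains exactly one point of the open set
$\sD(x)$, so it is a singleton. Thus $H^*(x,\cdot)\in\mathrm C^1(\sY)$, and
$\DD H^*$ is the inverse of $\DD H$.

For any critical point, (S4) forces $\bxi^*(x)\in\sY$. Hence $(\eta,\bk)\in\Pi$
and $\bz^*=\DD H^*(x,\bxi^*)\in\sD(x)$ a.e. So $\bz^*$ is non-degenerate, and
the data are admissible. Existence and uniqueness now follow from
Theorem~\ref{thm:main}. The multipliers are unique because
$\bxi^*=\DD H(\bz^*)$ and $\PP^\top$ is injective. Since $\bxi^*$ ranges in a
compact subset of $\sY$ and is continuous under (R), the statements on
homogeneous $H$ follow from the continuity of $\DD H^*$.

Step 2: \emph{The homeomorphism.} Two critical points with the same multipliers
coincide, even if they belong to different data. Indeed, add \eqref{eq:relent}
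to the same identity with the two points interchanged. The left-hand sides
cancel, so both right-hand sides vanish, and $\partial H^*(x,\bxi^*)$ is a
singleton.

Let $\cK_0$ be the functional \eqref{eq:K} for the data $(0,0)$, and put
\[
 \Phi(\eta,\bk):=\min_{\lambda\in\HH}\cK_0(\eta,\bk,\lambda),\qquad
 (\eta,\bk)\in\Pi .
\]
The minimum is finite and attained, by (F2), (F3), and weak lower
semicontinuity. The function $\Phi$ is convex. If
$-(E_0,\bM_0)\in\partial\Phi(\eta,\bk)$ and $\lambda$ realizes the minimum, then
$(\eta,\bk,\lambda)$ minimizes $\cK$ on $\Pi\times\HH$.
Proposition~\ref{prop:crit} gives a critical point with data $(E_0,\bM_0)$ and
multipliers $(\eta,\bk)$. By the previous paragraph, $\partial\Phi(\eta,\bk)$ is
a singleton. Hence $\Phi\in\mathrm C^1(\Pi)$, and $-\DD\Phi$ maps multipliers to
the data of their critical point. By Step~1, this map is a bijection from $\Pi$
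onto $\cA$. It is a homeomorphism by invariance of domain.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orthant}]
Here $\sD=(0,\infty)^{I+1}$ and $\sY=\R^I\times(-\infty,0)$, and (S1)--(S5)
hold. In case (i), every density is of the form $\bq\cdot\bc$ with $\bc\ge0$, so
$\sM=\R$ and $\mathrm V=\mathrm V_\pm$. In case (ii), exactly the non-negative
densities are of this form, so $\sM=(0,\infty)$ and $\mathrm V=\mathrm V_\ge$.
Now apply Theorems~\ref{thm:main} and~\ref{thm:unique}.

Suppose that $H^*(-\mu\bq,-\eta)\ge c_*\eta^{-p}$. Since $u\ge0$ on $\dom H$, we
have $H^*(-\kappa\bq,0)\ge H^*(-\kappa\bq,-\eta)$ for all $\eta>0$. Therefore
$\inf(H+\kappa\,\bq\cdot\bc)=-\infty$. Moreover,
$\cK\ge c_*|\Om|\eta^{-p}-C(\eta+|\kappa|)$. Adding a large multiple of
\eqref{eq:coercive} gives the last claim.
\end{proof}

\section{The direct method and condensation}\label{se:direct}

\subsection{Existence of maximizers}

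\begin{proof}[Proof of Theorem~\ref{thm:direct}]
Step 1: \emph{Bounds.} Let $\bz_n\in\ZZ_0$ have finite entropy, with
$\cS(\bz_n)\to\Sigma:=\sup_{\ZZ_0}\cS$. Fix $\pi=(\eta,\bk,0)$ with
$(\eta,\bk)\in\Pi$. By \eqref{eq:gap},
\[
 \cK(\pi)-\cS(\bz_n)=\int_\Om\Delta_n\dd x+\frac\eta2\cB(\psi_{\bz_n}),\qquad
 \Delta_n:=H(\bz_n)+H^*(\bxi_\pi)-\bxi_\pi\cdot\bz_n\ge0 .
\]
So $\Sigma$ is finite, $(\Delta_n)$ is bounded in $\LL^1$, and $(\psi_{\bz_n})$
is bounded in $\HH$. For every $\bw$, we have
$\Delta_n\ge\bw\cdot\bz_n+H^*(\bxi_\pi)-H^*(\bxi_\pi+\bw)$. We first take all
$\bw$ in a small ball, and then $\bw=\pm R\hq$. By (F2) and (S3), this gives
\[
 \Delta_n\ge\delta|\bz_n|-C,\qquad
 \Delta_n\ge R|\rho_{\bz_n}|-C_R\quad\text{for all }R>0 .
\]
Thus $(\bz_n)$ is bounded in $\LL^1$, and $(\rho_{\bz_n})$ is uniformly
integrable.

Step 2: \emph{Passage to the limit.} By Koml\'os' theorem \cite{Kom67}, a
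bounded sequence in $\LL^1$ has a subsequence whose Ces\`aro means converge
a.e.\ to an integrable function. Denote these means by $\tilde\bz_n$ and their
limit by $\bz$. By convexity, $\cM(\tilde\bz_n)=\bM_0$,
$\cE(\tilde\bz_n)\le E_0$, and $\liminf\cS(\tilde\bz_n)\ge\Sigma$. By Vitali's
theorem, $\rho_{\tilde\bz_n}\to\rho_{\bz}$ in $\LL^1$. Hence $\rho_{\bz}$ has
finite energy, and $\psi_{\tilde\bz_n}\rightharpoonup\psi_{\bz}$ in $\HH$. Along
a subsequence, the mean values of $\tilde\bz_n-\bz$ converge to some
$\bw\in\R^{I+1}$, and $\hq\cdot\bw=0$.

For $\bxi\in\sY$, we apply Fatou's lemma to
$H(\tilde\bz_n)-\bxi\cdot\tilde\bz_n\ge-H^*(\bxi)$ and obtain
\[
 \int_\Om H(\bz)\dd x+|\Om|\,\bxi\cdot\bw\le-\Sigma .
\]
Taking the supremum over $\bxi$ and using (F1), we get $\cS(\bz+\bw)\ge\Sigma$.
The state $\bz+\bw$ has the same charge density as $\bz$, and its integral is
the limit of the integrals of $\tilde\bz_n$. Therefore $\cM(\bz+\bw)=\bM_0$ and
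$\cE(\bz+\bw)\le E_0$. Adding a non-negative constant to its last component
restores the energy $E_0$ without lowering the entropy.
\end{proof}

\subsection{Condensation of charge on a surface}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We choose $\pe$ so that maximizing sequences converge to a measure with a charged
singular part. As in the proof of Theorem~\ref{thm:unique}, (S5) implies
$\partial H^*(\bxi)=\{\DD H^*(\bxi)\}\subset\sD$ for $\bxi\in\sY$.

Step 1: \emph{A boundary point of $\sY$.} Fix $(\eta,\bk)\in\Pi$ and put
$\bxi_0:=-(\PP^\top\bk,\eta)$. An open convex set that contains a line is
invariant under translations along that line. Since (S3) fails, there is thus
$b\ne0$ with $\bxi_1:=\bxi_0+b\hq\in\partial\sY$. Choose $\bw$ with
$\bxi\cdot\bw<\bxi_1\cdot\bw$ for all $\bxi\in\sY$. Then
$\gamma:=\hq\cdot\bw\ne0$, and (F1) gives
\begin{equation}\label{eq:rec}
 H(\bz+t\bw)\le H(\bz)+t\,\bxi_1\cdot\bw\qquad\text{for all }\bz\text{ and }t\ge0.
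\end{equation}

Step 2: \emph{The external potential.} We may assume $[-r,r]^d\subset\Om$. For
$m\ge1$, let $s_m:=b(1-1/m)$ and $\bz_m:=\DD H^*(\bxi_0+s_m\hq)$. Choose
$r_1=\infty$ and $r>r_2>r_3>\dots\to0$ such that
\[
 \sum_{m\ge2}r_m\big(|\bz_m|^d+|H(\bz_m)|\big)<\infty .
\]
On $\{x\in\Om:r_{m+1}\le|x_1|<r_m\}$, we set $s:=s_m$ and $\bz:=\bz_m$. With
$\bxi:=\bxi_0+s\hq$, we have $\bz\in\LL^d$, and both $H(\bz)$ and
$H^*(\bxi)=\bxi\cdot\bz-H(\bz)$ are integrable.

Let $F:=\{0\}\times(-r,r)^{d-1}$, and define $\psi\in\HH$ by
\[
 \BB(\psi,\phi)=\int_\Om\rho_{\bz}\phi\dd x+\gamma\int_F\phi\dd a
 \qquad(\phi\in\HH).
\]
By the Sobolev and trace inequalities, the right-hand side is bounded on
$\mathrm W^{1,1}(\Om)$. Testing with $\psi-\psi^k=G_k\psi+m_k$ and applying
Lemma~\ref{lem:tools}(ii), we see that $\psi$ is bounded. We define
\[
 \pe:=-\psi-s/\eta\in\LL^\infty(\Om),\qquad\pi:=(\eta,\bk,\eta\psi).
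\]
Then $\bxi_\pi=\bxi$.

Step 3: \emph{The data.} For $j>1/r_2$, let $\sigma_j$ be $j$ times the
indicator function of $(0,1/j)\times(-r,r)^{d-1}$, and put
$\bz^{(j)}:=\bz+\sigma_j\bw$. By \eqref{eq:rec}, these are states of finite
entropy. The vector $\bM_0:=\cM(\bz^{(j)})$ does not depend on $j$. Since
\[
 \Big|\int_\Om\sigma_j\phi\dd x-\int_F\phi\dd a\Big|
 \le Cj^{-1/2}\|\phi\|_{\mathrm H^1},
\]
we have $\psi_{\bz^{(j)}}\to\psi$ in $\HH$. Moreover,
$\int_\Om\sigma_j|b-s|\dd x\to0$. Hence
\[
 \int_\Om\pe\rho_{\bz^{(j)}}\dd x=-\BB(\psi_{\bz^{(j)}},\psi)
 -\frac1\eta\int_\Om s\rho_{\bz^{(j)}}\dd x
\]
converges, and so $E_j:=\cE(\bz^{(j)})$ converges to some $E_0\in\R$. Let $\cK$
belong to the data $(E_0,\bM_0)$. We apply \eqref{eq:gap} for the data
$(E_j,\bM_0)$ and use \eqref{eq:rec} to obtain
\[
 0\le\cK(\pi)+\eta(E_j-E_0)-\cS(\bz^{(j)})
 \le\gamma\int_\Om\sigma_j(b-s)\dd x+\frac\eta2\cB(\psi-\psi_{\bz^{(j)}})
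 \longrightarrow0 .
\]

Step 4: \emph{Non-attainment.} On $A:=\{x\in\Om:|x_1|\ge r_2\}$, we have
$\bz^{(j)}=\bz_1\in\sD$. We add $(E_0-E_j)/|A|$ to the last component of
$\bz^{(j)}$ on $A$. For large $j$, this gives non-degenerate states in $\ZZ_0$
whose entropies tend to $\cK(\pi)$. In particular, the data are admissible by
Proposition~\ref{prop:adm}.

By \eqref{eq:gap}, every $\bz'\in\ZZ_0$ satisfies $\cS(\bz')\le\cK(\pi)$.
Equality forces $\bz'\in\partial H^*(\bxi)$ a.e., that is, $\bz'=\bz$. But
$\bz\notin\ZZ_0$, because its total charge differs from $\be\cdot\bM_0$ by
$\gamma(2r)^{d-1}\ne0$. Hence there is no maximizer. By
Proposition~\ref{prop:critmax}, there is no critical point either.
\end{proof}

\section{Proofs from Section~\ref{se:setting}}\label{se:proofs2}

\begin{proof}[Proof of Lemma~\ref{lem:tools}]
(i) By \eqref{eq:trunc},
\[
 \int_\Om\rho\,T_k\phi\dd x=\BB(\psi_\rho,\phi^k)+m_k\int_\Om\rho\dd x
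 \longrightarrow\BB(\psi_\rho,\phi).
\]
Since $(\rho\,T_k\phi)_\pm$ increases to $(\rho\phi)_\pm$, the claim follows by
monotone convergence.

(ii) Let $a(k):=|\{|\phi|>k\}|$, and choose $k_0>0$ with $a(k_0)\le|\Om|/2$. For
$k\ge k_0$, the function $G_k\phi$ vanishes on at least half of $\Om$. The
Poincar\'e and Cauchy--Schwarz inequalities give
\[
 \|G_k\phi\|_{\mathrm H^1}^2\le C\|G_k\phi\|_{\mathrm W^{1,1}}
 \le Ca(k)^{1/2}\|G_k\phi\|_{\mathrm H^1}.
\]
Take $\tau>2$ with $\mathrm H^1(\Om)\subset\LL^\tau(\Om)$. Then
$a(l)\le C(l-k)^{-\tau}a(k)^{\tau/2}$ for $l>k\ge k_0$. A non-negative,
non-increasing function that satisfies such an inequality with $\tau/2>1$
vanishes for large arguments \cite[Lem.~II.B.1]{KS80}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
Regular states are non-degenerate. Let $\bz\in\ZZ_0$ be non-degenerate, with $A$
and $\delta$ as in \eqref{eq:inner}. The polynomial map
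$\bw\mapsto(\cE,\cM)(\bz+\bw\mathbf 1_A)$ sends $\{|\bw|<\delta\}$ into $\cR$.
Its derivative at $0$ is onto, because $\PP$ has rank $N$ and the last component
of $\bw$ changes only $\cE$. Hence $(E_0,\bM_0)\in\intr\cR$.

Let $\cR_0$ be the set of values of $(\cE,\cM)$ on regular states. It is convex
by \eqref{eq:path}. It suffices to show $\cR\subset\overline{\cR_0}$, since then
$\intr\cR\subset\intr\overline{\cR_0}\subset\cR_0$. To this end, we prove that
for every $\bz\in\ZZ$ the pair $(\bz,\psi_{\bz})$ lies in the closure in
$\LL^1(\Om)^{I+1}\times\HH$ of the convex set
$\{(\bz',\psi_{\bz'}):\bz'\text{ regular}\}$. Replacing $\bz$ by
$(1-t)\bz+t\bar\bz$ with small $t>0$, we may assume $\bz(x)\in\sD(x)$ a.e.

If the claim fails, the Hahn--Banach theorem provides
$\bm f\in\LL^\infty(\Om)^{I+1}$, $\phi\in\HH$, and $\alpha\in\R$ such that, with
$\bm g:=\bm f+\phi\hq$,
\[
 \int_\Om\bm g\cdot\bz'\dd x\le\alpha<\int_\Om\bm f\cdot\bz\dd x
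 +\BB(\psi_{\bz},\phi)\qquad\text{for all regular }\bz' .
\]
Take $\bz'=\bz$ on $\{|\bz|+|H(\bz)|\le n,\ \bm g\cdot\bz>\bm g\cdot\bar\bz\}$
and $\bz'=\bar\bz$ elsewhere. As $n\to\infty$, monotone convergence gives
$\int_\Om\max\{\bm g\cdot\bz,\bm g\cdot\bar\bz\}\dd x\le\alpha$. In particular,
$(\rho_{\bz}\phi)_+$ is integrable. By Lemma~\ref{lem:tools}(i),
\[
 \int_\Om\bm f\cdot\bz\dd x+\BB(\psi_{\bz},\phi)=\int_\Om\bm g\cdot\bz\dd x
 \le\alpha,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
Let $\chi:=k_*-\pe\in\HH$, and consider the signed measure
\[
 \mu:=-D\dd x+(k_*\omega-\gR)\dd a|_{\GR}
\]
on $\overline\Om\setminus\GD$. Then $\BB(\chi,\phi)=\int\phi\dd\mu$ for
$\phi\in\HH$. The total mass of $\mu$ is $Q_0-Q_{\rm tot}$ in case (A), and
$Q_0$ in cases (B) and (C). Every $\rho$ of finite energy with
$\int_\Om\rho\dd x=Q_0$ satisfies
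\[
 \tfrac12\cB(\psi_\rho+\pe)=\tfrac12k_*^2\int_{\GR}\omega\dd a
 +\tfrac12\cB(\psi_\rho-\chi),
\]
where in case (C) we used $\BB(\psi_\rho-\chi,1)=0$. By the Hahn--Banach
theorem, the last term has infimum zero over a convex set $X$ of such densities
if and only if
\begin{equation}\label{eq:sep}
 \int\phi\dd\mu\le\sup_{\rho\in X}\BB(\psi_\rho,\phi)\qquad
 \text{for all }\phi\in\HH .
\end{equation}
Without a sign condition on $\rho$, the supremum is infinite unless $\phi$ is
constant. For constant $\phi\in\HH$, both sides of \eqref{eq:sep} agree. This
proves the formula for $\mathrm V_\pm$.

With the condition $\rho\ge0$, the supremum equals $Q_0\esssup_\Om\phi$. This
follows from Lemma~\ref{lem:tools}(i) and from choosing multiples of indicator
functions for $\rho$. In case (B), both sides of \eqref{eq:sep} then change by
the same amount when a constant is added to $\phi$, so the mean-value condition
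on $\phi$ can be dropped.

Suppose that \eqref{eq:sep} holds. Testing with Lipschitz functions $\phi\le0$
that vanish near $\GD$ gives $\mu\ge0$, since $\GD$ is closed. In case (A),
testing with $\min\{1,j\operatorname{dist}(\cdot,\GD)\}$ and letting
$j\to\infty$ gives $Q_0-Q_{\rm tot}\le Q_0$. These are the stated conditions.

Conversely, they imply \eqref{eq:sep}. Indeed, $\mu\ge0$, and the trace of
$\phi$ does not exceed $\esssup_\Om\phi$. In cases (B) and (C), the mass of
$\mu$ equals $Q_0$. In case (A), it is at most $Q_0$, and $\esssup_\Om\phi\ge0$.
\end{proof}

\end{document}
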